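\documentclass{amsart}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\lie}{\mathfrak{lie}}
\DeclareMathOperator{\der}{\mathfrak{der}}
\DeclareMathOperator{\sder}{\mathfrak{sder}}
\DeclareMathOperator{\grt}{\mathfrak{grt}}
\DeclareMathOperator{\dmr}{\mathfrak{dmr}}
\DeclareMathOperator{\tr}{\mathfrak{tr}}
\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\dv}{div}
\newcommand{\SAut}{\mathrm{SAut}}
\newcommand{\GRT}{\mathrm{GRT}}
\newcommand{\hkv}{\widehat{\mathfrak{kv}}}
\newcommand{\HKV}{\widehat{\mathrm{KV}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
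\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Malnormality and the Kashiwara-Vergne problem]{Malnormality of the Grothendieck-Teichm\"uller group and the Kashiwara-Vergne problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alekseev and Torossian showed that solutions of the Kashiwara-Vergne (KV) problem form a torsor under a group $\HKV_2$ containing $\K\times\GRT$, and they conjectured that the two groups coincide. We prove that $\GRT$ has trivial intersection with its conjugate by any special automorphism outside $\K\times\GRT$. Hence, a solution of the KV problem comes from a Drinfeld associator as soon as it has one nontrivial Grothendieck-Teichm\"uller symmetry. It also follows that the conjecture is equivalent to its asymptotic form: it holds if the dimensions of the two graded Lie algebras are asymptotically equal along some infinite sequence of degrees. Finally, we show that all solutions of the KV problem are symmetric modulo the fifth power of the ideal generated by $x+y$. The conjecture itself is left open.
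\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be a field of characteristic zero. The Kashiwara-Vergne (KV) problem \cite{kv}, first solved in \cite{am}, asks for a tangential automorphism of the completed free Lie algebra in $x,y$ which sends $x+y$ to the Campbell-Hausdorff series and has a Jacobian of a prescribed form. Alekseev and Torossian \cite{at} proved that every Drinfeld associator gives a line of solutions, and that the set $\Sol(\HKV)$ of all solutions is a torsor under a group $\HKV_2$. This group lies between the Grothendieck-Teichm\"uller group, extended by a central line, and the group of special automorphisms. For Lie algebras, the inclusions read
\begin{equation}\label{eq:chain}
\K t\oplus\grt\ \subset\ \hkv_2\ \subset\ \sder_2 .
\end{equation}
They conjectured that the first inclusion is an equality. They also raised the weaker question of whether every element of $\hkv_2$ is symmetric under the exchange of $x$ and $y$.

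The smallest term of \eqref{eq:chain} is now understood. By the work of Brown \cite{brown} and OpenAI \cite{openai}, with simplified proofs in \cite{w,es}, the Lie algebra $\grt$ is free with one generator in each odd degree $\geq3$. Much less is known about the middle term. Naef and Willwacher \cite{nw} checked the conjecture by computer up to degree 29. The double shuffle Lie algebra $\dmr_0$ lies between $\grt$ and $\hkv_2$ \cite{f2,schneps,ef1}, and Felder \cite{felder} constructed a sequence of intermediate Lie algebras from graph complexes. Kuno \cite{kuno} and Kawamura and Maesaka \cite{km} related the KV equations to weakened pentagon and double shuffle equations. The linearized versions of $\hkv_2$ and $\dmr_0$ agree in depths at most three \cite{fkrs}.

This paper is about the position of $\grt$ inside the other two Lie algebras. The main result (Theorem \ref{th:main}) holds in all degrees and depths:
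\begin{equation}\label{eq:intro}
0\neq\sigma\in\grt,\quad u\in\sder_2,\quad [\sigma,u]\in\grt
\qquad\Longrightarrow\qquad u\in\K t\oplus\grt .
\end{equation}
Thus, modulo the central line, the embedding of $\GRT$ found in \cite{at} is malnormal. This sharpens the description of $\Sol(\HKV)$. The set of solutions carries commuting left and right actions of two copies of $\GRT$, and we show that their product acts freely on the solutions which do not come from Drinfeld associators (Theorem \ref{th:sol}). Another consequence is a gap for dimensions (Theorem \ref{th:gap}). If the conjecture fails in degree $m$, then
$$
\liminf_{n\to\infty}\ \frac{\dim(\hkv_2)_n}{\dim\grt_n}\ \geq\ 1+\rho^{-m},
$$
where $\rho=1.3247\ldots$ is the real root of $\rho^3=\rho+1$. So an asymptotically sharp upper bound, in infinitely many degrees, would prove the conjecture in every degree. By a separate argument, we settle the question of symmetry in depth four (Theorem \ref{th:sym}).

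We do not prove the conjecture of \cite{at}, and we do not prove symmetry in all depths. Both remain open.

The idea behind \eqref{eq:intro} is a descent. Let $L$ be the free Lie algebra in $x,y$. The failure of $u$ to satisfy the pentagon equation is a 1-cocycle on $L$, and its leading term gives a nonzero class in $H^1(L,L^{\otimes k})$ for some $k\geq2$. The part of this class in which the first tensor factor is as long as possible is again a special derivation of $L$, of degree smaller than that of $u$. If $[\sigma,u]\in\grt$, this derivation commutes with $\sigma$, and by induction it is $\sigma$ itself. The next term of the class then imposes a quadratic equation on $\sigma$, which is incompatible with the double shuffle relations.

Section \ref{sec:prelim} fixes notation and states the results that we quote. Section \ref{sec:cocycle} constructs the cocycle, and Section \ref{sec:main} carries out the descent. Section \ref{sec:kv} contains the applications to the KV problem, and Section \ref{sec:sym} treats the symmetry of its solutions. The quadratic equation is analysed in the Appendix.

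\section{Free Lie algebras and their derivations}\label{sec:prelim}

\subsection{Free Lie algebras}
Let $\lie_n$ and $\Ass_n$ be the free Lie algebra and the free associative algebra in $x_1,\dots,x_n$, and let $\Tr:\Ass_n\to\tr_n$ be the projection to the space of cyclic words. These spaces are graded. We complete them only when we pass to groups.

Put $L=\lie(x,y)$ and $U=\Ass(x,y)$. Let $S$ be the antipode of $U$, and write $h\cdot p$ for the action of $h\in U$ on an element $p$ of an $L$-module. Unless stated otherwise, $L$ acts on $L$, on $U$ and on their tensor powers by the adjoint action. For $p\in L$ define $\partial_xp,\partial_yp\in U$ by the first equality in
\begin{equation}\label{eq:fox}
p=\sum_{\xi=x,y}(\partial_\xi p)\,\xi=\sum_{\xi=x,y}\xi\,S(\partial_\xi p).
\end{equation}
The second one follows from $S(p)=-p$. A 1-cocycle $c$ on $L$ with values in any module satisfies
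\begin{equation}\label{eq:chainrule}
c(p)=\sum_{\xi=x,y}(\partial_\xi p)\cdot c(\xi).
\end{equation}
In particular, $\sum_\xi(\partial_\xi p)\cdot\xi=(\deg p)\,p$. For $p,q\in L$ and $h\in U$ we have
\begin{equation}\label{eq:inv}
\Tr\big(p\,(h\cdot q)\big)=\Tr\big((S(h)\cdot p)\,q\big).
\end{equation}

\begin{proposition}\label{prop:inv}
Let $\xi\in L$ be a nonzero element of degree one. The kernel of $\xi$ on $U^{\otimes k}$ is $\K[\xi]^{\otimes k}$, and its kernel on $L^{\otimes k}$ is $\K\xi^{\otimes k}$.
\end{proposition}

\begin{proof}
The centralizer of $\xi$ in $U$ is $\K[\xi]$, and $\K[\xi]$ contains no nonzero commutator. Hence, $\ad_\xi$ is injective on $U/\K[\xi]$. Considering the highest degree in the first factor, we see that $\xi$ is injective on $(U/\K[\xi])\otimes U^{\otimes(k-1)}$. So the kernel lies in $\K[\xi]\otimes U^{\otimes(k-1)}$, and the same argument applies to every factor.
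\end{proof}

\subsection{Special derivations}
We use the conventions of \cite[Section 3]{at}. An element of $\sder_n$ is a derivation $u$ of $\lie_n$ with $u(x_i)=[x_i,a_i]$ and $\sum_i[x_i,a_i]=0$. We write $u=(a_1,\dots,a_n)$, where $a_i$ has no linear term in $x_i$. The degree of $u$ is that of its components $a_i$. For $v=(b_1,\dots,b_n)$, the components of $[v,u]$ are
\begin{equation}\label{eq:bracket}
v(a_i)-u(b_i)+[b_i,a_i].
\end{equation}
The degree one part of $\sder_2$ is spanned by the central inner derivation $t=(y,x)$, and the degree two part vanishes. Thus $\sder_2=\K t\oplus\s$, where $\s$ is the part of degree $\geq3$. By Proposition \ref{prop:inv}, an inner derivation which kills $x+y$ is a multiple of $t$.

The following description of special derivations goes back to Drinfeld \cite{dr}. For $u\in\sder_n$ of degree $j$, put $H_u=\frac1{j+1}\sum_i\Tr(x_ia_i)$.

\begin{proposition}\label{prop:ham}
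For every derivation $\theta$ of $\Ass_n$,
\begin{equation}\label{eq:ham}
\sum_i\Tr\big(x_i\,\theta(a_i)\big)=j\sum_i\Tr\big(\theta(x_i)\,a_i\big)=j\,\theta(H_u).
\end{equation}
The map $u\mapsto H_u$ is injective, and $H_{[v,u]}=v(H_u)$ for all $v\in\sder_n$.
\end{proposition}

\begin{proof}
The equation $\sum x_ia_i=\sum a_ix_i$ says that $\sum x_ia_i$ is invariant under cyclic rotation of words. This gives \eqref{eq:ham} and injectivity. Let $v=(b_i)$ have degree $j'$. We have $v(H_u)=\sum\Tr(x_i[b_i,a_i])=-u(H_v)$. Multiply \eqref{eq:bracket} by $x_i$, take the trace and sum over $i$. By \eqref{eq:ham}, the result is $(j+j'+1)\,v(H_u)$.
\end{proof}

For $u=(a,b)\in\sder_2$ one has the elements
\begin{align*}
u^{1,2}&=\big(a(x_1,x_2),\,b(x_1,x_2),\,0\big),\\
u^{12,3}&=\big(a(x_1+x_2,x_3),\,a(x_1+x_2,x_3),\,b(x_1+x_2,x_3)\big)
\end{align*}
of $\sder_3$, and similar ones for other indices. These operations are Lie homomorphisms, and $[u^{1,2},v^{12,3}]=0$ for $u,v\in\sder_2$. Their alternating sums define a differential $\dd:\sder_n\to\sder_{n+1}$, which for $n=2$ is
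$$
\dd u=u^{2,3}-u^{12,3}+u^{1,23}-u^{1,2}.
$$

\subsection{The Lie algebras $\grt$ and $\hkv_2$}
The Lie algebra $\hkv_2$ consists of those $u=(a,b)\in\sder_2$ whose divergence $\dv(u)=\Tr(x\,\partial_xa+y\,\partial_yb)$ has the form $\Tr(f(x)+f(y)-f(x+y))$. By $\grt$ we mean Drinfeld's Lie algebra $\grt_1\subset L$, see \cite{dr}. We quote three theorems.

\begin{theorem}[{\cite[Sections 3 and 4]{at}}]\label{th:at}
The map $\dd$ is injective on $\s$. The elements $t^{i,j}\in\sder_n$ generate a copy of the infinitesimal braid Lie algebra $\mathfrak t_n$. The formula
$$
\nu(\psi)=\big(\psi(-x-y,x),\,\psi(-x-y,y)\big)
$$
defines an injective Lie homomorphism $\grt\to\hkv_2$, and $\dd\nu(\psi)=\psi(t^{1,2},t^{2,3})$.
\end{theorem}

We put $\g=\nu(\grt)\subset\s$.

\begin{theorem}[Furusho \cite{f1,f2}]\label{th:furusho}
Let $\psi\in L$ be homogeneous of degree $j\geq3$.
\begin{enumerate}
\item If $\psi$ satisfies the pentagon equation $\dd\big(\psi(t^{1,2},t^{2,3})\big)=0$ in $\mathfrak t_4$, then $\psi\in\grt$.
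\item Let $\psi\in\grt$. Keep the words of $\psi(x,-y)$ which end in $y$, and write them in the letters $y_k=x^{k-1}y$. After adding a multiple of $y_1^j$, the result is primitive for the coproduct $y_k\mapsto y_k\otimes1+1\otimes y_k+\sum_{0<i<k}y_i\otimes y_{k-i}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{brown,openai}; see also \cite{w,es}]\label{th:dd}
The graded Lie algebra $\grt$ is free, with one generator in each of the degrees $3,5,7,\dots$
\end{theorem}

In particular, commuting elements of $\g$ are proportional. The Hilbert series of $U(\g)$ is $(1-z^2)/(1-z^2-z^3)$, so that Witt's formula gives
\begin{equation}\label{eq:dn}
d_n:=\dim\g_n\sim\rho^n/n .
\end{equation}

\subsection{Polynomial notation}\label{subsec:poly}
As is usual for multiple zeta values (see \cite{brown2}), we represent the word $x^{k_0}yx^{k_1}\cdots yx^{k_i}$ by the monomial $v_0^{k_0}\cdots v_i^{k_i}$. The operator $\ad_x$ becomes multiplication by $v_0-v_i$. An element $p\in L$ of $y$-degree $i\geq1$ is a Lie polynomial in the elements $\ad_x^k y$. Hence, its polynomial is invariant under simultaneous translation of all variables, and
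\begin{gather}
p(-v_i,\dots,-v_0)=(-1)^{i+1}p(v_0,\dots,v_i),\label{eq:rev}\\
\sum_{l=0}^{i-1}p(v_0,\dots,v_l,v_l+s,\dots,v_{i-1}+s)=0\qquad(i\geq2).\label{eq:shuffle}
\end{gather}
The last equation says that $p$ vanishes on shuffles of one letter with a word.

A polynomial in $v_1,\dots,v_r$ is called {\em alternal} if it becomes a Lie polynomial in the letters $y_k$ when $v_1^{k_1}\cdots v_r^{k_r}$ is replaced by $y_{k_1+1}\cdots y_{k_r+1}$.

\begin{proposition}\label{prop:poly}
Let $(a,b)\in\s$ be homogeneous and nonzero. Let $b_r$ be the part of $b$ of lowest $y$-degree $r$, and let $b(v_0,\dots,v_r)$ be its polynomial. Then all terms of $a$ have $y$-degree greater than $r$, and $b(v_0,\dots,v_r)$ is nonconstant and invariant under cyclic permutations. If $(a,b)\in\g$, the coefficient of each power of $v_0$ is alternal.
\end{proposition}

\begin{proof}
The first claim follows from $[x,a]=-[y,b]$. The Lie element $b_r$ has degree $\geq3$, so it involves $x$. Cyclic invariance follows from that of $xa+yb$. If $(a,b)=\nu(\psi)$, then $b_r$ is, up to sign, the part of $\psi$ of lowest $y$-degree. Theorem \ref{th:furusho}(2) in $y$-degree $r$ says that $b(v_1,\dots,v_r,0)$ is alternal. Finally,
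$$
b(v_0,v_1,\dots,v_r)=b(v_1-v_0,\dots,v_r-v_0,0),
$$
and translation acts by a linear substitution of the letters $y_k$.
\end{proof}

\section{The pentagon defect}\label{sec:cocycle}

\subsection{A cocycle with values in $\sder_3$}
In this section the generators of $\lie_3$ are $x_1=x$, $x_2=w$, $x_3=y$, so that $\lie_3/(w)=L$. Let $\f\subset\sder_3$ consist of the elements whose first and third components lie in the ideal $(w)$. Let $\n\subset\f$ consist of those with all three components in $(w)$. Elements of $\f$ map $\lie_3$ to $(w)$. By \eqref{eq:bracket}, $\f$ and $\n$ are ideals of $\sder_3$, and reducing the second component modulo $(w)$ is a Lie homomorphism $\f\to L$ with kernel $\n$. It has the section
$$
P:L\to\f,\qquad P(x)=t^{1,2}=(w,x,0),\quad P(y)=t^{2,3}=(0,y,w).
$$
Hence, $\f=P(L)\oplus\n$. We let $L$ act on $\n$ and on $\tr_3$ through $P$.

For $u=(a,b)\in\s$ consider the three derivations
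$$
\tilde u=u^{12,3}+u^{1,2},\qquad u^{1,23}+u^{2,3},\qquad u^{1,3}.
$$
They commute with $P(x)$, $P(y)$ and $P(x+y)$, respectively. Modulo $(w)$ their components are $(a,a,b)$, $(a,b,b)$ and $(a,0,b)$. Therefore,
$$
\dd u=P(b-a)+K_u,\qquad u^{1,3}-\tilde u=-P(a)+K'_u
$$
with $K_u,K_u'\in\n$. For $p\in L$, let $c_u(p)$ be the $\n$-component of $[\tilde u,P(p)]\in\f$. By the Jacobi identity $c_u:L\to\n$ is a 1-cocycle, and
\begin{equation}\label{eq:cu}
c_u(x)=0,\qquad c_u(y)=y\cdot K_u,\qquad c_u(x+y)=(x+y)\cdot K'_u .
\end{equation}

The first part of the next proposition is a form of Ihara's description of $\grt$ by derivations of braid Lie algebras \cite{ihara}; compare also \cite{aet,ef2}.

\begin{proposition}\label{prop:cu}
Let $u\in\s$. Then $K_u=0$ if and only if $u\in\g$. If $\sigma=(a,b)\in\g$ and $[\sigma,u]\in\g$, then
\begin{equation}\label{eq:equiv}
[\tilde\sigma,c_u(p)]=c_u\big(\sigma(p)+[a,p]\big)\qquad\text{for all }p\in L.
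\end{equation}
\end{proposition}

\begin{proof}
If $u=\nu(\psi)$, then $\dd u=P(\psi)$ and $K_u=0$. Conversely, let $\dd u=P(\psi)$. Since $\dd^2=0$, Theorem \ref{th:furusho}(1) gives $\psi\in\grt$. Then $\dd(u-\nu(\psi))=0$, and $u=\nu(\psi)$.

For $\sigma\in\g$ we obtain $[\tilde\sigma,P(x)]=0$ and $[\tilde\sigma,P(y)]=P([y,b-a])$. Thus $\tilde\sigma$ preserves $P(L)$ and acts on it as $\sigma+\ad_a$. The map $u\mapsto\tilde u$ is a Lie homomorphism, so the difference of the two sides of \eqref{eq:equiv} is $c_{[\sigma,u]}(p)$. It vanishes by \eqref{eq:cu}, because $K_{[\sigma,u]}=0$.
\end{proof}

\subsection{The leading term}
Let $M$ be a module over the Lie algebra $\der(L)$ of all derivations of $L$. A derivation $\sigma$ acts on 1-cocycles $c:L\to M$ by $(\sigma c)(p)=\sigma(c(p))-c(\sigma(p))$. Inner derivations act by zero on $H^1(L,M)$.

\begin{definition}
A 1-cocycle $c:L\to M$ is {\em parabolic} if $c(\xi)\in\xi\cdot M$ for each of the three elements $\xi=x,\ y,\ x+y$.
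\end{definition}

\begin{proposition}\label{prop:lead}
Let $u\in\s\setminus\g$ be homogeneous of degree $n$, and let $\sigma\in\g$ satisfy $[\sigma,u]\in\g$. Then there are $k\geq2$ and a parabolic cocycle $c:L\to L^{\otimes k}$ such that $c$ is not a coboundary, $\sigma c$ is a coboundary, and $c(x),c(y)$ are homogeneous of the same degree, at most $n$.
\end{proposition}

\begin{proof}
Let $T^m\subset\tr_3$ be spanned by the cyclic words with at least $m$ letters $w$. For $m\geq1$, identify $T^m/T^{m+1}$ with the space $C_m\subset U^{\otimes m}$ of cyclically invariant tensors, by sending $\Tr(wh_1wh_2\cdots wh_m)$ to the sum of the rotations of $h_1\otimes\dots\otimes h_m$. Then $P(p)$ acts on $C_m$ as $\ad_p$, and $\tilde\sigma$ acts as $\sigma+\ad_a$, where $\sigma=(a,b)$. We need three observations.

(i) Let $\xi$ be one of $x,y,x+y$. By Proposition \ref{prop:inv}, the kernel of $\xi$ on $C_m$ is spanned by cyclic words in $w$ and $\xi$. These are killed by $P(\xi)$ in $\tr_3$, since $P(\xi)$ acts on $w$ and $\xi$ as the inner derivation $[\,\cdot\,,w+\xi]$. Subtracting such words one degree at a time, we get $(\xi\cdot T^1)\cap T^m=\xi\cdot T^m$.

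(ii) Let $K=(a_1,a_2,a_3)\in\n$, so that $H_K\in T^1$. Write the part of $a_2$ with $m-1$ letters $w$ as $\sum h_1wh_2\cdots wh_m$. By cyclic invariance of $\sum x_ia_i$, the component of $H_K$ in $C_m$ is $\sum h_1\otimes\dots\otimes h_m$. It vanishes for $m=1$, so $H_K\in T^2$. For $m\geq2$ and $\deg K\geq2$, substituting $w=1$ in this Lie element gives $\sum h_1h_2\cdots h_m=0$.

(iii) Every word of $H_{K_u}$ contains both $x$ and $y$. Indeed,
$$
H_{\dd u}=H_u(w,y)-H_u(x+w,y)+H_u(x,w+y)-H_u(x,w)
$$
vanishes for $x=0$ and for $y=0$. So does $H_{P(p)}$ for $\deg p\geq2$, because deleting the first or the third generator is a Lie homomorphism $\sder_3\to\sder_2$ which kills $P(x)$ or $P(y)$.

By Propositions \ref{prop:cu} and \ref{prop:ham}, $H_{K_u}\neq0$. Let $m\geq2$ be maximal with $H_{K_u}\in T^m$, and let $\kappa\in C_m$ be its image. By \eqref{eq:cu}, the cocycle $p\mapsto H_{c_u(p)}$ has values in $T^m$. Let $\bar c:L\to C_m$ be its reduction. We have $\bar c(x)=0$ and $\bar c(y)=y\cdot\kappa$, which has degree $n+2-m\leq n$ in $x,y$. By \eqref{eq:cu} and (i), $\bar c$ is parabolic. By \eqref{eq:equiv}, $\sigma\bar c$ is a coboundary.

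Suppose that $\bar c(p)=p\cdot f$ for some $f\in U^{\otimes m}$. After averaging, $f\in C_m$. Then $x\cdot f=0$ and $y\cdot(\kappa-f)=0$. By (i), no word of $\kappa$ contains both $x$ and $y$, contrary to (iii). So $\bar c$ is not a coboundary in $U^{\otimes m}$.

The Poincar\'e-Birkhoff-Witt map decomposes the $\der(L)$-module $U^{\otimes m}$ into the summands $\Sym^{k_1}L\otimes\dots\otimes\Sym^{k_m}L$. Each of them is a direct summand of $L^{\otimes k}$, where $k=\sum k_i$. It remains to find a component of $\bar c$ with $k\geq2$ which is not a coboundary. Assume there is none. The component with $k=0$ vanishes, as $\bar c$ is parabolic. By cyclic invariance, the $m$ components with $k=1$ are given by a single cocycle $\gamma:L\to L$. By (ii), multiplication $U^{\otimes m}\to U$ kills $\bar c$. Hence, $m\gamma$ is a coboundary in $U$, and so in its direct summand $L$. Then $\bar c$ is a coboundary, a contradiction.
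\end{proof}

\section{Malnormality}\label{sec:main}

\begin{theorem}\label{th:main}
Let $\sigma\in\g$ be nonzero, and let $u\in\sder_2$. If $[\sigma,u]\in\g$, then $u\in\K t\oplus\g$. The same is true in the degree completions.
\end{theorem}

Two more propositions are needed. The first one is proved in the Appendix.

\begin{proposition}\label{prop:quad}
Let $(a,b)\in\g$ be nonzero and homogeneous of degree $j$. Assume that $\alpha,\beta\in\K$ and elements $a',b'\in L$ of degree $j-1$ satisfy
\begin{gather}
[x,a']+[y,b']+\alpha a+\beta b=0,\label{eq:lin}\\
\alpha\Tr(a^2)+\beta\Tr(b^2)=2\Tr\big([y,b]\,(b'-a')\big).\label{eq:quad}
\end{gather}
Then $\alpha=\beta=0$.
\end{proposition}

\begin{proposition}\label{prop:descent}
Let $\sigma\in\g$ be nonzero and homogeneous. Assume that every element of $\s$ of degree less than $n$ which commutes with $\sigma$ is a multiple of $\sigma$. Let $k\geq2$, and let $c:L\to L^{\otimes k}$ be a parabolic cocycle with $c(x),c(y)$ homogeneous of the same degree, at most $n$. If $\sigma c$ is a coboundary, then so is $c$.
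\end{proposition}

\begin{proof}
Write $\sigma=(a_x,a_y)$, and let $j\geq3$ be its degree. All tensors below are homogeneous. Put $N=L^{\otimes(k-1)}$, and filter $L^{\otimes k}=L\otimes N$ by the submodules $M^s=L\otimes N_{\geq s}$. On $M^s/M^{s+1}=L\otimes N_s$, both $L$ and $\sigma$ act through the first factor only.

Suppose that $c$ is not a coboundary. Replace it by a cohomologous cocycle with values in $M^s$, with $s$ as large as possible. Its reduction modulo $M^{s+1}$ is an element $c_0\in\der(L)\otimes N_s$. The coefficients of $c_0$ in a basis of $N_s$ are derivations of one degree $e$, with $0\leq e\leq n-2$. By the choice of $s$, they are not all inner.

\smallskip
{\em Step 1: the leading term.} We have $(\sigma c)(p)=p\cdot f$ for some $f$. Since $L$ has trivial center, $f\in M^s$. So $[\sigma,\theta]$ is inner for each coefficient $\theta$ of $c_0$.

For $\xi=x,y,x+y$ write $c(\xi)=\xi\cdot f_\xi$. As $\ad_\xi$ is injective on $L/\K\xi$, we have
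\begin{equation}\label{eq:fxi}
f_\xi\in\K\xi\otimes N+M^s .
\end{equation}
Hence, $\theta(\xi)\in\K\xi+[\xi,L]$.

If $e=0$, then $\theta$ preserves the three lines $\K\xi$ and is a multiple of the Euler derivation. The bracket of $\sigma$ with the Euler derivation is $-j\sigma$, which is not inner. So this case does not occur.

If $e\geq1$, then $\theta(\xi)\in[\xi,L]$, and $\theta$ differs by an inner derivation from some $\theta'\in\sder_2$. Since $t$ is inner, we must have $e\geq3$. The element $[\sigma,\theta']\in\s$ is inner, hence zero. By assumption, $\theta'\in\K\sigma$.

Therefore $e=j$, and $c_0\equiv\sigma\otimes\omega$ modulo inner derivations, for some nonzero $\omega\in N_s$. Now $f_\xi$ has degree $s+j$, and \eqref{eq:fxi} gives $f_\xi\in M^s$. Subtracting the coboundary of $f_{x+y}$, we arrange that
\begin{equation}\label{eq:normal}
c(x+y)=0,\qquad c(x)=x\cdot A_x,\qquad c(y)=y\cdot A_y,
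\end{equation}
with $A_x,A_y\in M^s$. The leading term kills $x+y$, so it equals $\sigma\otimes\omega$. Thus $A_\xi\equiv a_\xi\otimes\omega$ modulo $M^{s+1}$. From now on, $\xi$ and $\eta$ range over $x,y$.

The coboundary $\sigma c$ vanishes on $x+y$. By Proposition \ref{prop:inv} it is zero, since it is the coboundary of a tensor of degree greater than $k$. The cocycle identity gives
$$
0=(\sigma c)(\xi)=\xi\cdot\big(\sigma(A_\xi)+a_\xi\cdot A_\xi-c(a_\xi)\big).
$$
Using Proposition \ref{prop:inv} once more, we obtain
\begin{equation}\label{eq:commute}
c(a_\xi)=\sigma(A_\xi)+a_\xi\cdot A_\xi .
\end{equation}

\smallskip
{\em Step 2: the next term.} Since $k\geq2$, the module $N$ has no nonzero invariants. Choose a linear form $\ell$ on $N_{s+1}$ such that the numbers $\lambda_\xi=\ell(\xi\cdot\omega)$ are not both zero. Let $\eps^2=0$, and let $\xi$ act on $L[\eps]$ by $\ad_\xi+\eps\lambda_\xi$. The map
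$$
L\otimes(\K\omega\oplus N_{>s})\to L[\eps]
$$
which sends $p\otimes\omega$ to $p$, sends $p\otimes\omega'$ to $\eps\ell(\omega')p$ for $\omega'\in N_{s+1}$, and kills $M^{s+2}$, commutes with $L$ and with $\sigma$. We apply it to \eqref{eq:normal} and \eqref{eq:commute} and keep the same letters. Then $A_\xi=a_\xi+\eps a'_\xi$ with $\deg a'_\xi=j-1$, and
\begin{equation}\label{eq:cycle}
\sum_\xi\big([\xi,A_\xi]+\eps\lambda_\xi A_\xi\big)=0.
\end{equation}
Moreover, $c(\xi)=\sigma(\xi)+\eps\vartheta(\xi)$, where $\vartheta$ is the derivation of $L$ defined by
$$
\vartheta(\xi)=[\xi,a'_\xi]+\lambda_\xi a_\xi .
$$

Let $D$ be the derivation of $U$ with $D(\xi)=\lambda_\xi$. The automorphism $E=1+\eps D$ of $U[\eps]$ fixes Lie elements of degree at least two. Applying $\partial_\eta$ to \eqref{eq:cycle}, and $E$ to \eqref{eq:fox}, we get
$$
\sum_\xi E(\xi)\,\partial_\eta A_\xi=A_\eta=\sum_\xi E(\xi)\,E\big(S(\partial_\xi A_\eta)\big).
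$$
The elements $E(x),E(y)$ are free generators, so $\partial_\eta A_\xi=E(S(\partial_\xi A_\eta))$. Comparing coefficients of $1$ and of $\eps$ gives
\begin{equation}\label{eq:hess}
\partial_\eta a'_\xi-D(\partial_\eta a_\xi)=S(\partial_\xi a'_\eta).
\end{equation}

An element $h\in U$ acts on $L[\eps]$ by the adjoint action of $E(h)$. In the rest of the proof the dot is the adjoint action. By \eqref{eq:chainrule}, the coefficient of $\eps$ in \eqref{eq:commute} reads
$$
\vartheta(a_\xi)+\sum_\eta D(\partial_\eta a_\xi)\cdot\sigma(\eta)
=\sum_\eta(\partial_\eta a'_\xi)\cdot\sigma(\eta)+[a_\xi,a'_\xi].
$$
In view of \eqref{eq:hess}, this is
$$
\vartheta(a_\xi)=\sum_\eta S(\partial_\xi a'_\eta)\cdot\sigma(\eta)+[a_\xi,a'_\xi].
$$
Multiply by $\xi$, take the trace and sum over $\xi$. Put
$$
Z=\sum_\xi\Tr\big(\sigma(\xi)\,a'_\xi\big)=\Tr\big([y,a_y]\,(a'_y-a'_x)\big).
$$
By \eqref{eq:inv}, the right hand side gives $(j-1)Z+Z=jZ$. By \eqref{eq:ham}, the left hand side gives
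$$
j\sum_\xi\Tr\big(\vartheta(\xi)\,a_\xi\big)=j\Big(\sum_\xi\lambda_\xi\Tr(a_\xi^2)-Z\Big).
$$
Hence, $\sum_\xi\lambda_\xi\Tr(a_\xi^2)=2Z$. This is equation \eqref{eq:quad} with $(\alpha,\beta)=(\lambda_x,\lambda_y)$, and the coefficient of $\eps$ in \eqref{eq:cycle} is equation \eqref{eq:lin}. Proposition \ref{prop:quad} yields $\lambda_x=\lambda_y=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Fix a nonzero homogeneous $\sigma\in\g$. We show by induction on $n$ that $\ad_\sigma$ is injective on the degree $n$ part of $\s/\g$. By the induction hypothesis, an element of $\s$ of degree less than $n$ which commutes with $\sigma$ lies in $\g$. By Theorem \ref{th:dd}, it is a multiple of $\sigma$. So Proposition \ref{prop:descent} applies, and it excludes the cocycle that Proposition \ref{prop:lead} would attach to a nonzero element of the kernel in degree $n$.

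For arbitrary $\sigma$ and $u$, possibly infinite series, apply this to the terms of lowest degree in $\sigma$ and in the class of $u$ modulo $\K t\oplus\g$.
\end{proof}

\begin{remark}
It follows that the centralizer in $\sder_2$ of any nonzero $\sigma\in\g$ is $\K t\oplus\K\sigma$. In particular, the center of $\hkv_2$ is exactly $\K t$.
\end{remark}

\section{The Kashiwara-Vergne problem}\label{sec:kv}

\subsection{Groups and solutions}
Let $\GRT\subset\HKV_2\subset\SAut_2$ be the groups corresponding to the completions of $\g\subset\hkv_2\subset\sder_2$, and put $G=\exp(\K t)\times\GRT$.

\begin{theorem}\label{th:group}
If $g\in\SAut_2$ and $g\notin G$, then $\GRT\cap g\,\GRT\,g^{-1}=\{1\}$.
\end{theorem}

\begin{proof}
The group $G$ normalizes $\GRT$, so we may multiply $g$ on the left by elements of $G$. In this way we remove the lowest term of $\ln g$ whenever it lies in $\K t\oplus\g$. Since $G$ is closed and $g\notin G$, the process stops. Thus we may assume that $g=\exp(u)$, where the lowest term $u_m$ of $u$ is not in $\K t\oplus\g$.

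Let $\sigma\neq0$ be an element of the completion of $\g$, with lowest term $\sigma_j$. The component of degree $m+j$ of $e^{\ad_u}\sigma-\sigma$ is $[u_m,\sigma_j]$. By Theorem \ref{th:main}, it is not in $\g$. Hence, $g\exp(\sigma)g^{-1}\notin\GRT$.
\end{proof}

We recall the following facts from \cite[Sections 5, 7 and 9]{at}. The group $\HKV_2$ acts freely and transitively on $\Sol(\HKV)$ by right multiplication. A solution $F$ determines a solution
$$
\Phi_F=(F^{12,3})^{-1}(F^{1,2})^{-1}F^{2,3}F^{1,23}
$$
of the pentagon equation. The solutions $F$ for which $\Phi_F$ is a Drinfeld associator form a single $G$-orbit $\Sol^{\rm Dr}$.

Consequently, the group $\Gamma=F_0\,\GRT\,F_0^{-1}$ does not depend on $F_0\in\Sol^{\rm Dr}$, and it acts on $\Sol(\HKV)$ by left multiplication. It is the image of Drinfeld's prounipotent group $\mathrm{GT}_1$, see \cite{aet}.

\begin{theorem}\label{th:sol}
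Let $F\in\Sol(\HKV)$. Then $\Phi_F$ is a Drinfeld associator if and only if $\gamma F=Fh$ for at least one pair $(\gamma,h)\neq(1,1)$ in $\Gamma\times\GRT$. In other words, $\Gamma\times\GRT$ acts freely on the complement of $\Sol^{\rm Dr}$.
\end{theorem}

\begin{proof}
Write $F=F_0g$ and $\gamma=F_0h'F_0^{-1}$. The equation becomes $h'=ghg^{-1}$. It has nontrivial solutions if $g\in G$, and by Theorem \ref{th:group} it has none otherwise.
\end{proof}

\subsection{Dimensions}

\begin{proposition}\label{prop:gap}
Let $\h$ be a graded subspace with $\g\subset\h\subset\s$ and $[\g,\h]\subset\h$, and put $e_n=\dim\h_n-d_n$. If $e_m>0$ and $d_j>0$, then
$$
e_{m+j}\geq e_m+d_j-1 .
$$
In particular, $e_m>0$ implies $\liminf_n\dim\h_n/d_n\geq1+\rho^{-m}$.
\end{proposition}

\begin{proof}
We may assume that $\K$ is algebraically closed, and use the classical argument of Hopf. By Theorem \ref{th:main}, the kernel of the bracket $\g_j\otimes(\h/\g)_m\to(\h/\g)_{m+j}$ contains no nonzero decomposable tensor. Its projectivization thus misses the Segre variety, which has dimension $d_j+e_m-2$. So the kernel has codimension at least $d_j+e_m-1$. The last claim follows from \eqref{eq:dn}.
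\end{proof}

\begin{theorem}\label{th:gap}
The following statements are equivalent:
\begin{enumerate}
\item $\hkv_2=\K t\oplus\g$;
\item $\dim(\hkv_2)_n=d_n$ for infinitely many $n$;
\item $\liminf_n\dim(\hkv_2)_n/d_n=1$;
\item $\g$ contains a nonzero ideal of $\hkv_2$.
\end{enumerate}
If (1) fails in degree $m$, the lower limit in (3) is at least $1+\rho^{-m}$.
\end{theorem}

\begin{proof}
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) and (1)$\Rightarrow$(4) are clear. Proposition \ref{prop:gap} for $\h=\hkv_2\cap\s$ gives the last claim, and with it (3)$\Rightarrow$(1). For (4)$\Rightarrow$(1), apply Theorem \ref{th:main} to a nonzero element of the ideal.
\end{proof}

\begin{remark}
By the inclusions of \cite{f2,schneps,ef1}, the same equivalences hold for the conjecture $\dmr_0=\grt$.
\end{remark}

\section{$\mathbb Z_2$-symmetry of solutions}\label{sec:sym}

The exchange of $x$ and $y$ induces the involution $u\mapsto u^{2,1}=(b(y,x),a(y,x))$ of $\hkv_2$. It fixes $\K t\oplus\g$. Proposition \ref{prop:gap} applies to the sum of $\g$ and the $(-1)$-eigenspace. Hence, if the involution is trivial in infinitely many degrees, it is trivial in all of them. We now prove an unconditional statement. Let $I\subset U$ be the ideal generated by $x+y$.

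\begin{theorem}\label{th:sym}
For every $u\in\hkv_2$, both components of $u-u^{2,1}$ lie in $I^5$.
\end{theorem}

The proof rests on the following parity statement. For $r\leq3$ it is known \cite{fkrs}.

\begin{proposition}\label{prop:parity}
Let $1\leq r\leq4$, and let $b(v_0,\dots,v_r)$ be a cyclically invariant polynomial which satisfies \eqref{eq:rev} and \eqref{eq:shuffle}, together with
\begin{equation}\label{eq:lkv}
\sum_{l=1}^{r}b(v_0,v_l,\dots,v_r,v_1,\dots,v_{l-1})=0 .
\end{equation}
If $b$ is odd, then $b=0$.
\end{proposition}

\begin{proof}
By \eqref{eq:rev}, reversing the variables multiplies $b$ by $(-1)^r$. For $r=1$ and $r=2$, equation \eqref{eq:lkv} reads $b=0$ and $2b=0$. For $r=3$, write $b_{0123}$ for $b(v_0,v_1,v_2,v_3)$, and so on. Equation \eqref{eq:lkv}, and its version with $v_1$ in the first place, give $b_{0123}+b_{0231}\pm b_{0312}=0$ with both signs. So $b=0$.

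Let $r=4$. By permuting the variables of $b$ we obtain polynomials $b_\gamma$, indexed by the twelve unoriented cycles $\gamma$ on five letters. Rotations and reflections of a pentagon are even permutations, so there are six even and six odd cycles. Let $\Sigma_+$ and $\Sigma_-$ be the corresponding sums of the $b_\gamma$. Let $\gamma^c$ be the cycle formed by the five edges not in $\gamma$. It has the opposite parity.

Equation \eqref{eq:lkv} says that the sum over the four ways of inserting a letter into a 4-cycle vanishes. Let $\gamma$ be even, and add up these relations over the five ways of removing a letter from $\gamma$. The cycle $\gamma$ occurs five times, every other even cycle occurs once, and every odd cycle except $\gamma^c$ occurs twice. Thus
$$
4b_\gamma-2b_{\gamma^c}+\Sigma_++2\Sigma_-=0 .
$$
Summing over even $\gamma$ gives $\Sigma_-=-\Sigma_+$. Hence, $4b_\gamma-2b_{\gamma^c}=\Sigma_+$, and in the same way $4b_{\gamma^c}-2b_\gamma=-\Sigma_+$. We get $b_\gamma=-b_{\gamma^c}=\Sigma_+/6$, so $b$ is totally antisymmetric.

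Now add to \eqref{eq:shuffle} the same equation with $v_1$ and $v_2$ exchanged. The terms with $l=0$ and $l=3$ cancel. Put
$$
p=v_0,\quad q=v_3+s,\quad z_1=v_1,\quad z_2=v_2,\quad z_3=v_2+s,\quad z_4=v_1+s,
$$
and write $[ijk]=b(p,z_i,z_j,z_k,q)$. The remaining terms give
$$
[143]+[123]+[234]+[214]=0
$$
whenever $z_1+z_3=z_2+z_4$. Exchange $z_2$ and $z_4$ and add. We obtain $[123]=-[143]$, so $b(p,z_1,z_2,z_3,q)$ changes sign under $z_2\mapsto z_1+z_3-z_2$. By antisymmetry, it also changes sign under $z_2\mapsto z_1+p-z_2$. It is therefore invariant under $z_2\mapsto z_2+p-z_3$. Being a polynomial, it does not depend on $z_2$. Being antisymmetric, it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sym}]
Let $u=(a,b)\in\hkv_2$ be homogeneous and nonzero, with $u^{2,1}=-u$. Then $u\in\s$. Its divergence is both symmetric and antisymmetric in $x,y$, so $\dv(u)=0$.

Use the generators $x$ and $z=x+y$. We have $xa+yb=x(a-b)+zb$ and $[x,a-b]+[z,b]=0$. So Section \ref{subsec:poly} applies to the pair $(a-b,b)$, with $z$ in place of $y$. Let $r$ be the lowest $z$-degree of $b$. Then $a-b\in I^{r+1}$. The exchange of $x$ and $y$ is the substitution $x\mapsto z-x$, and it sends $a$ to $-b$. Hence, the polynomial $b(v_0,\dots,v_r)$ is odd.

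The divergence is obtained from $xa+yb$ by closing up each word and merging its last and first letters. The merging uses the bilinear product $\mu$ with $\mu(x,x)=x$, $\mu(y,y)=y$ and $\mu(x,y)=\mu(y,x)=0$. Let $\chi$ be the linear form with $\chi(x)=0$ and $\chi(z)=1$. Then
$$
\mu(\xi,\eta)=\mu'(\xi,\eta)+\chi(\xi)\eta+\chi(\eta)\xi,
$$
where $\mu'(x,x)=x$, $\mu'(z,z)=-z$ and $\mu'(x,z)=\mu'(z,x)=0$. Each of the two terms with $\chi$ contributes $\Tr(b)=0$. So the part of $\dv(u)$ of $z$-degree $r$ is minus the trace of those words of $b_r$ which end in $z$. Its vanishing is \eqref{eq:lkv} for $v_0=0$, and translation invariance gives \eqref{eq:lkv} in general. By Proposition \ref{prop:parity}, $r\geq5$.
\end{proof}

\begin{remark}
Let $\tau$ be the involution of $\Sol(\HKV)$ defined in \cite[Section 8]{at}. It has fixed points, and $\tau(Fg)=\tau(F)g^{2,1}$. By \eqref{eq:bracket}, the elements of $\hkv_2$ with components in $I^5$ form an ideal. So Theorem \ref{th:sym} shows that $\tau(F)=F\exp(u)$ for every solution $F$, with $u$ in the completion of this ideal.
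\end{remark}

\begin{remark}
Let $r=4$, and let $b$ be an even solution of the equations of Proposition \ref{prop:parity}. As a function of $v_1,\dots,v_4$, it changes sign under reversal and vanishes on shuffles of type $(1,3)$. The antipode identity of the shuffle algebra shows that it also vanishes on shuffles of type $(2,2)$, so it is alternal. Hence, the linearized Kashiwara-Vergne and double shuffle Lie algebras of \cite{fkrs} coincide in depth four.
\end{remark}

\section*{Appendix: proof of Proposition \ref{prop:quad}}

Elements of $\g$ and both equations are symmetric under the exchange of $x$ and $y$. So it suffices to show that $\beta=0$. Suppose that $\beta\neq0$, and put $q=b'-a'$.

Let $r$ and $b(v_0,\dots,v_r)$ be as in Proposition \ref{prop:poly}. By cyclic invariance, $b$ has the same degree $k\geq1$ in each variable. Let $B(v_1,\dots,v_r)$ be the coefficient of $v_0^k$. It is nonzero and alternal. We represent a cyclic word $\Tr(x^{k_0}y\cdots x^{k_{m-1}}y)$ by the sum of the $m$ rotations of $v_0^{k_0}\cdots v_{m-1}^{k_{m-1}}$.

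The left hand side of \eqref{eq:quad} has no terms of $y$-degree below $2r$. Its part of $y$-degree $2r$ is $\beta\Tr(b_r^2)$, with polynomial
$$
X=\beta\sum_{\rm rot}b(v_0,\dots,v_r)\,b(v_r,\dots,v_{2r-1},v_0).
$$
This has degree $2k$ in $v_0$, with leading coefficient
\begin{equation}\label{eq:top}
2\beta\,B(v_1,\dots,v_r)\,B(v_r,\dots,v_{2r-1})\neq0 .
\end{equation}
Hence, $q\neq0$, and its lowest $y$-degree $i$ satisfies $r+1+i\leq2r$. Since $q$ is a Lie element of degree at least two, $1\leq i\leq r-1$. In particular, $r\geq2$.

Order monomials lexicographically, with larger exponents coming first. The first monomial of the Lie polynomial $B$ is a Lyndon word \cite[Theorem 5.1]{reut}. It has two properties that we need. No proper nonempty prefix of it is also a suffix. Its first exponent is larger than its last one, so the degree $l$ of $B$ in $v_1$ satisfies $1\leq l\leq k$. Reversal changes a homogeneous Lie polynomial at most by a sign, so $l$ is also the degree of $B$ in $v_r$.

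Let $q(v_0,\dots,v_i)$ be the polynomial of the lowest part $q_i$ of $q$. By \eqref{eq:rev}, it has the same degree $e$ in $v_0$ and in $v_i$. The polynomial of $\Tr([y,b_r]q_i)$ is
\begin{multline*}
Y=\sum_{\rm rot}\Big(q(v_0,\dots,v_i)\,b(v_{i+1},\dots,v_{r+i},v_0)\\
-b(v_0,\dots,v_r)\,q(v_{r+1},\dots,v_{r+i},v_0)\Big).
\end{multline*}
In each term, the two factors share exactly one variable. Equation \eqref{eq:quad} gives $Y=0$ if $i<r-1$, and $2Y=X$ if $i=r-1$.

Next, rewrite \eqref{eq:lin} as $[x+y,a']+[y,q]+\alpha a+\beta b=0$. All terms except the first have $y$-degree at least $i+1$, hence so does $a'$. Take the part of $y$-degree $i+1$, and set the first and last variables equal, which kills the image of $\ad_x$. We get
\begin{equation}\label{eq:near}
q(v_0,\dots,v_i)-q(v_1,\dots,v_i,v_0)=
\begin{cases}
0&\text{if }i<r-1,\\
\beta\,b(v_0,\dots,v_{r-1},v_0)&\text{if }i=r-1.
\end{cases}
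\end{equation}
For $i<r-1$, it follows that $q$ has degree $e\geq1$ in every variable. For $i=r-1$, the right hand side of \eqref{eq:near} has degree at most $2k$ in every variable, and less than $2k$ unless $l=k$. In this case $q$ has degree at most $\max(e,2k)$ in every variable, and at most $\max(e,2k-1)$ if $l<k$.

\smallskip
{\em Case 1: $i<r-1$, or $i=r-1$ and $e>k$.} Both $q$ and $b$ have degree less than $k+e$ in every variable, and so does $X$ if $i=r-1$. The coefficient of $v_0^{k+e}$ in $Y$ therefore vanishes, and it comes only from the two terms whose shared variable is $v_0$. Let $Q_1$ and $Q_2$ be the leading coefficients of $q$ in its first and last variables. Then
$$
Q_1(v_1,\dots,v_i)\,B(v_{i+1},\dots,v_{r+i})=B(v_1,\dots,v_r)\,Q_2(v_{r+1},\dots,v_{r+i}).
$$
Compare the first monomials of the two sides. The prefix of length $r-i$ of the first monomial of $B$ is also its suffix. This is impossible, as $0<r-i<r$.

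\smallskip
{\em Case 2: $i=r-1$ and $e\leq k$.} We compare the coefficients of $v_0^{2k}$ in $X=2Y$. By \eqref{eq:top}, the coefficient in $X$ has degree $2l$ in $v_r$.

A term of $Y$ contributes only if $v_0$ is a variable of its factor $q$. This factor involves $r$ consecutive variables out of $2r$, so it does not involve $v_r$. If $v_0$ is the shared variable, the contribution depends on $v_r$ through the first or last variable of $B$, and has degree at most $l$ in it. If $v_0$ is not shared, then $q$ must have degree $2k$ in $v_0$, which forces $l=k$. The degree in $v_r$ is then at most $k=l$.

Hence, $2l\leq l$, contrary to $l\geq1$. Both cases are impossible, so $\beta=0$. \qed

\end{document}
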